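\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bo}{\partial M}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Lens data from the DN map]{An elementary recovery of the lens data from\\ an approximate local hyperbolic DN map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Stefanov, Uhlmann and Vasy that close local hyperbolic Dirichlet-to-Neumann maps have equal lens data. The threshold is explicit, and the metrics need not agree near the boundary. The original statement needs one correction: a geodesic of one metric may be matched by a reflected ray of the other. We show that this does happen, and we give conditions that exclude it.
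\end{abstract}

\maketitle

\section{Introduction}

Consider a compact Riemannian manifold $(M,g)$ of dimension $n\ge2$ with a smooth, strictly convex boundary, and the wave operator
\[
P=\partial_t^2-\Delta_g-A,\qquad A=X+A_0 .
\]
Here $X$ is a vector field and $A_0$ is a function on $M$, both smooth and possibly complex. If $u$ solves
\[
Pu=0\ \text{ in }(0,T)\times M,\qquad u|_{t=0}=\partial_tu|_{t=0}=0,\qquad u|_{(0,T)\times\bo}=f,
\]
and $\nu$ is the outer unit normal, then $\Lambda f=\partial_\nu u$ defines the Dirichlet-to-Neumann (DN) map. We ask what an approximate and local knowledge of $\Lambda$ says about the geodesics of $g$.

When $A=0$ and $T$ is large, $\Lambda$ determines $g$ up to isometry \cite{BK}, with H\"older stability for generic simple metrics \cite{SU}. Bao and Zhang \cite{BZ} discovered that sufficiently close DN maps have \emph{identical} scattering relations. They treated full data, and non-trapping sound speeds equal to one near the boundary. Their proof matches an incident and a reflected Gaussian beam to second order, and then approximates both by auxiliary beams. Stefanov, Uhlmann and Vasy \cite{SUV} extended the result to local data and to general metrics that agree near $\bo$. They use semiclassical Fourier integral operators, a reflected parametrix and a covering argument. The Fourier integral structure of $\Lambda$ is developed further in \cite{SY,YZ}. Related recovery results, for operators of real principal type and at a large fixed frequency, are in \cite{OSSU,CKSU}.

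This note proves the theorem of \cite{SUV} without microlocal analysis. The only fact about the wave equation that the proof quotes is the well-posedness estimate needed to define $\Lambda$. We choose coordinates $(s,z)$ on a tube around a ray so that the two ends of the tube lie in the boundary. The beam is then a Gaussian in $z$ that evolves in $s$, and its two traces are exact Gaussians. To reflect it, we start again from the outgoing trace, so there is nothing to match. Green's formula gives the size of that trace, which replaces both the symbol calculation and the covering argument.

The idea of testing on one wave packet and using orthogonality is from \cite{BZ,SUV}. Gaussian beams, the positivity argument for their phase, and their summation along broken rays are classical, see Ralston \cite{R}. A flux identity for beams is also used in \cite{CKSU}. Our contribution to the proof is the arrangement that reduces it to a single lemma.

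The statement has to be corrected at one point. The proof in \cite{SUV} infers, from a difference in the lens data, that the wave for the second metric is microlocally negligible where the wave for the first one exits. However, the second wave may arrive there after several reflections. What that argument establishes is that the lens data of $g$ agree with some $k$-th iterate of those of $\tilde g$. This is Theorem~\ref{main}, which we prove under weaker hypotheses. Yi and Zhang \cite{YZ} noted, for data on disjoint sets, that $k$ may not be recoverable. Corollary~\ref{cor} gives $k=1$ when the reflections are observed, and includes the global result of \cite{BZ,SUV}. Section~\ref{ex}, which is not needed for these results, shows that the unconditional claim $k=1$, with a threshold $\delta(\K)$ as in \cite{SUV}, is false.

\section{Preliminaries}

Put $Y=\R\times\bo$. The mixed problem has a smooth solution when $f$ is smooth and vanishes near $t=0$. Moreover, every $w\in C^\infty([0,T]\times M)$ that vanishes near $t=0$ satisfies
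\begin{equation}\label{energy}
\|\partial_\nu w\|_{L^2((0,T)\times\bo)}\le C\big(\|Pw\|_{L^2((0,T)\times M)}+\|w\|_{H^1((0,T)\times\bo)}\big),
\end{equation}
see \cite{LLT,KKL}.

Let $B^*\bo$ be the open unit coball bundle, with projection $\pi$. For $\rho=(x,\xi)\in B^*\bo$ set $\mu(\rho)=(1-|\xi|^2)^{1/2}$, and let $\gamma_\rho$ be the geodesic from $x$ with velocity $\xi^\sharp-\mu\nu$. Denote its exit time by $\ell(\rho)\in(0,\infty]$. If it is finite, let $L(\rho)$ be the tangential part of the exit covector. The pair $(L,\ell)$ is the \emph{lens data}. Exits are transversal by strict convexity. Hence $\ell$ is continuous with values in $(0,\infty]$, and on $\{\ell<\infty\}$ the map $L$ is smooth with values in $B^*\bo$. On that set we define continuous functions
\[
I(\rho)=\int_0^{\ell(\rho)}g(\Re X,\dot\gamma_\rho)\,ds,\qquad
\kappa(\rho)=\sqrt{2\mu(\rho)\mu(L\rho)}\;e^{-I(\rho)/2}>0 .
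\]

The broken ray from $\rho$ returns to the boundary for the $k$-th time at $L^k(\rho)$, after the time
\[
\ell_k(\rho)=\ell(\rho)+\ell(L\rho)+\dots+\ell(L^{k-1}\rho).
\]
We set $\ell_0=0$, and $\ell_k=\infty$ once a leg is trapped. Each $\ell_k$ is again continuous.

It is well known that reflections cannot accumulate at a finite time, and we recall why. If they did, the legs would shrink. The distance $r$ from the ray to $\bo$ would tend to $0$, and so would $\dot r$, by Rolle's theorem. Then $b=-\ddot r=-\operatorname{Hess}r(\dot\gamma,\dot\gamma)$ would be bounded below by a positive constant, by strict convexity, with $\dot b$ bounded on the legs. The positive function $E=\dot r^2+2br$ is continuous across reflections, and $|\dot E|=2|\dot b|r\le CE$. So $E$ cannot tend to $0$ in finite time, a contradiction.

A \emph{packet at} $(t_0,\rho)$, where $\rho=(x,\xi)$, is a family of functions on $Y$ of the form
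\[
f=\lambda^{n/4}a\,\chi(z)\,e^{\i\lambda(\zeta\cdot z+\frac12Hz\cdot z)},\qquad\lambda\to\infty .
\]
Here $z\in\R^n$ are \emph{any} coordinates on $Y$ centered at $(t_0,x)$, and $\zeta\cdot dz$ equals $\omega=-dt+\xi$ at that point. The constant $a$ is nonzero, $H$ is symmetric with $\Im H>0$, and $\chi\in C_0^\infty$ equals $1$ near $0$. Shrinking the support of $\chi$ changes $f$ by an exponentially small amount in $H^1$, so we do this freely.

Unlabelled norms and remainders are taken in $L^2$. By scaling, $\|f\|$ has a positive limit and $|z|^kf=O(\lambda^{-k/2})$. Therefore $Zf=\i\lambda\omega(Z)f+O(\lambda^{1/2})$ for every smooth vector field $Z$ on $Y$. This has two consequences:
\begin{equation}\label{packets}
\|f\|_{H^1}\le\sqrt2\,\lambda\|f\|+O(\lambda^{1/2}),\qquad (f,f')_{L^2}=O(\lambda^{-1/2}),
\end{equation}
where $f'$ is any packet at a point $(t',\rho')\ne(t_0,\rho)$. The first holds since $|\omega|^2\le2$. For the second, choose a real, compactly supported $Z$ with $\omega(Z)\neq\omega'(Z)$, and note that $(Zf,f')+(f,Zf')=O(1)$.

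\section{Main results}

Let $\tilde g$ be a second metric with strictly convex boundary that induces the same metric on $\bo$ as $g$. Both conditions hold if $\tilde g=g$ near $\bo$. Let $\tilde A$ be any operator of the same form as $A$. A tilde marks the objects associated with $(\tilde g,\tilde A)$.

\begin{theorem}\label{main}
Suppose that $\ell$ is finite on a compact set $\K\subset B^*\bo$, and fix $0<\delta<\min_\K\kappa$. Take open sets $\Gamma_-\supset\pi(\K)$ and $\Gamma_+\supset\pi L(\K)$ in $\bo$, and numbers $\eps>0$ and $T>\eps+\max_\K\ell$. If
\begin{equation}\label{close}
\|\Lambda-\tilde\Lambda\|_{H^1_0((0,\eps)\times\Gamma_-)\to L^2((0,T)\times\Gamma_+)}\le\delta,
\end{equation}
then for each $\rho\in\K$ there is a unique $k=k(\rho)\ge1$ such that
\begin{equation}\label{concl}
L(\rho)=\tilde L^k(\rho),\qquad \ell(\rho)=\tilde\ell_k(\rho).
\end{equation}
The function $k$ is locally constant on $\K$. If $\pi\tilde L(\rho)\in\Gamma_+$ and $\delta<\tilde\kappa(\rho)$, then $k(\rho)=1$, that is, $L(\rho)=\tilde L(\rho)$ and $\ell(\rho)=\tilde\ell(\rho)$.
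\end{theorem}

The threshold depends only on $g$, $A$ and $\K$. The proof rests on the following lemma, which carries a packet along one leg of a ray.

\begin{lemma}\label{beam}
Let $f$ be a packet at $(t_0,\rho)$ with small enough support, where $t_0>0$ and $\ell=\ell(\rho)<\infty$. Write $\mu=\mu(\rho)$ and $\mu'=\mu(L\rho)$. There are a packet $f'$ at $(t_0+\ell,L\rho)$ and a smooth $v$ on $\R\times M$, compactly supported in $\{t>0\}$, such that
\begin{gather}
Pv=O(\lambda^{1/2}),\qquad v|_Y=f-f',\qquad \partial_\nu v=-\i\lambda(\mu f+\mu'f')+O(\lambda^{1/2}),\label{leg}\\
\mu'\|f'\|^2=e^{-I(\rho)}\mu\|f\|^2+O(\lambda^{-1/2}).\label{flux}
\end{gather}
If $\ell(\rho)=\infty$, there is such a $v$ satisfying \eqref{leg} for $t<T$, with $f'=0$.
\end{lemma}

\begin{proof}
\emph{Coordinates.} The ray $s\mapsto(t_0+s,\gamma_\rho(s))$ is embedded in $\R\times M$ and is transversal to $Y$ at both ends. Extend its velocity to a vector field. For small $z$, the integral curve from $z\in Y$ returns to $Y$ after a time that is smooth in $z$. Rescale the parameter $s$ on each curve so that this time is $\ell$. This gives coordinates $(s,z)$, $0\le s\le\ell$, in which the ray is $\{z=0\}$ and $Y$ is $\{s=0\}\cup\{s=\ell\}$. If $\ell=\infty$, we take $0\le s\le T$ and do not rescale. The far end of the tube then lies in $\{t>T\}$.

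The covector $\omega(s)=-dt+\dot\gamma_\rho(s)^\flat$ annihilates the velocity of the ray, so $\omega(s)=\zeta(s)\cdot dz$. We set
\[
v=\lambda^{n/4}a(s)\chi(z)e^{\i\lambda\phi},\qquad \phi=\zeta(s)\cdot z+\tfrac12H(s)z\cdot z,
\]
with $a(0)$, $H(0)$ and $\chi$ taken from $f$. Thus $v=f$ at $s=0$.

\emph{Phase.} The curve $\omega(s)$ is a null bicharacteristic of $p=\frac12(|\xi|_g^2-\tau^2)$, which is half the principal symbol of $P$. Let $\sigma$ be dual to $s$. By Hamilton's equations and Taylor's formula,
\[
p(s,z;\sigma,\zeta(s)+\eta)=\sigma-\dot\zeta(s)\cdot z+Q_s(z,\sigma,\eta)+O(|(z,\sigma,\eta)|^3),
\]
with $Q_s$ a real quadratic form. Complex $\sigma,\eta$ are allowed, since $p$ is a polynomial in them. With $q_s(z,\eta)=Q_s(z,\dot\zeta\cdot z,\eta)$ we get
\begin{equation}\label{eik}
p(d\phi)=\tfrac12\dot Hz\cdot z+q_s(z,Hz)+O(|z|^3).
\end{equation}
Transport the subspace $\{\eta=H(0)z\}$ of $\mathbf C^{2n}$ by the real linear Hamiltonian system $\dot z=\partial_\eta q_s$, $\dot\eta=-\partial_zq_s$. The flow preserves $z\cdot\eta'-z'\cdot\eta$, which vanishes on the subspace. It also preserves $\Im(\bar z\cdot\eta)$, which is positive on the nonzero vectors of the subspace, so these never reach $z=0$. The subspace therefore remains a graph $\{\eta=H(s)z\}$, with $H(s)$ symmetric and $\Im H(s)>0$. Differentiate $\eta=Hz$ and take the dot product with $z$. This gives $\dot Hz\cdot z=-2q_s(z,Hz)$, so $p(d\phi)=O(|z|^3)$ by \eqref{eik}.

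\emph{Amplitude.} The function $e^{-\i\lambda\phi}P(a\chi e^{\i\lambda\phi})$ is a quadratic polynomial in $\lambda$ with leading coefficient $2p(d\phi)a\chi$. At $z=0$, the coefficient of $\lambda$ is $-2\i\dot a$ plus a smooth multiple of $a$. Choose $a$ to make it vanish. This is a linear ODE, so $a$ has no zeros. For some $c>0$ we now have
\[
|Pv|\le C\lambda^{n/4}(\lambda^2|z|^3+\lambda|z|+1)e^{-c\lambda|z|^2},
\]
and scaling gives $Pv=O(\lambda^{1/2})$. In the same way,
\begin{equation}\label{dv}
dv=\i\lambda v\,\zeta(s)\cdot dz+O(\lambda^{1/2})
\end{equation}
in the tube and on its ends. The function $f'=-v|_{s=\ell}$ is a packet at $(t_0+\ell,L\rho)$. Since $\omega(\nu)$ equals $-\mu$ at $s=0$ and $\mu'$ at $s=\ell$, we obtain \eqref{leg}.

\emph{Flux.} Take a smooth real $m(t)$ with $m(t_0+s)=\exp\int_0^sg(\Re X,\dot\gamma_\rho)$ for $0\le s\le\ell$. Green's formula gives
\[
\Im\int_Ym\bar v\,\partial_\nu v=-\Im\int_{\R\times M}\bar v\,(mPv+\dot m\,\partial_tv+mAv).
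\]
By \eqref{dv} and the choice of $m$, the function $\dot m\,\partial_tv+mAv$ is $v$ times a real function, up to $O(\lambda^{1/2})$. So the right side is $O(\lambda^{1/2})$. By \eqref{leg}, the left side is $\lambda(e^{I(\rho)}\mu'\|f'\|^2-\mu\|f\|^2)+O(\lambda^{1/2})$. This proves \eqref{flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\rho\in\K$, and put $t_j=\eps/2+\ell_j(\rho)$ and $\mu_j=\mu(L^j\rho)$. Let $f_0$ be a packet at $(t_0,\rho)$ supported in $(0,\eps)\times\Gamma_-$. As long as $t_j\le T$, apply the lemma to $f_j$ and set $f_{j+1}=f_j'$. This takes finitely many steps. The traces of the resulting functions $v$ telescope, so for $t<T$ their sum has trace $f_0$, up to an exponentially small error. By \eqref{energy}, on $(0,T)\times\bo$,
\begin{equation}\label{formula}
\Lambda f_0=-\i\lambda\Big(\mu_0f_0+2\sum_{j\ge1,\ t_j\le T}\mu_jf_j\Big)+O(\lambda^{1/2}).
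\end{equation}
The same formula holds for $\tilde\Lambda f_0$, with packets at $(\eps/2+\tilde\ell_j(\rho),\tilde L^j\rho)$.

Suppose that \eqref{concl} fails for every $k$. Then, by \eqref{packets}, $f_1$ is asymptotically orthogonal to every other packet in the two formulas. We may take $f_1$ supported in $(0,T)\times\Gamma_+$. Up to errors $O(\lambda^{1/2})$,
\[
2\lambda\mu_1\|f_1\|^2=\big|\big((\Lambda-\tilde\Lambda)f_0,f_1\big)\big|\le\sqrt2\,\lambda\delta\,\|f_0\|\,\|f_1\| .
\]
Let $\lambda\to\infty$ and use \eqref{flux}. We get $\kappa(\rho)\le\delta$, a contradiction. This proves \eqref{concl}.

For $k=k(\rho)$, the inequalities $\tilde\ell_{k-1}<\ell<\tilde\ell_{k+1}$ hold at $\rho$, hence near $\rho$. So $k$ is unique and locally constant. Finally, \eqref{concl} gives $\tilde\ell(\rho)\le\ell(\rho)<T-\eps$. If $\pi\tilde L(\rho)\in\Gamma_+$ and $\delta<\tilde\kappa(\rho)$, we may exchange the metrics and take $\K=\{\rho\}$. This gives $\ell(\rho)\le\tilde\ell(\rho)$, so $k=1$.
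\end{proof}

When the metric is known near the boundary, as in \cite{SUV}, the condition on $\tilde\kappa$ can be removed.

\begin{corollary}\label{cor}
Assume that $\tilde g=g$ in a given neighborhood $U$ of $\bo$.

\textup{(a)} Let $\K,\Gamma_\pm,\eps,T$ be as in Theorem~\ref{main}, and let $|\Re\tilde X|_{\tilde g}\le B$. Assume that $\pi\tilde L(\rho)\in\Gamma_+$ whenever $\rho\in\K$ and $\tilde\ell(\rho)<\ell(\rho)$, which is automatic if $\Gamma_+=\bo$. There is $\delta=\delta(g,A,\K,U,B)>0$ such that \eqref{close} implies $L=\tilde L$ and $\ell=\tilde\ell$ on $\K$.

\textup{(b)} Let $\Gamma_\pm=\bo$ and $\eps+\sup\ell<T<\infty$. There is $\delta=\delta(g,A,U)>0$ such that \eqref{close} implies $L=\tilde L$ and $\ell=\tilde\ell$ everywhere.
\end{corollary}

\begin{proof}
By strict convexity, there is $\mu_*\in(0,1)$ such that every $g$-geodesic with $\mu\le\mu_*$ at one end stays in $U$. Such geodesics are common to both metrics.

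(a) Take $\delta$ smaller than $\min_\K\kappa$ and than $(2\mu_*\min_\K\mu)^{1/2}e^{-B\max_\K\ell/2}$. Suppose that $k(\rho)>1$. Then $\tilde\ell(\rho)<\ell(\rho)$, so $\pi\tilde L(\rho)\in\Gamma_+$. The geodesic $\tilde\gamma_\rho$ is not a common one, so $\mu(\tilde L\rho)>\mu_*$. Hence $\tilde\kappa(\rho)>\delta$, and the theorem gives $k(\rho)=1$, a contradiction.

(b) Apply the theorem to $\K=\{\mu\ge\mu_*\}$. Each fiber of $\K$ is connected and contains points with $\mu=\mu_*$, where $k=1$. So $k=1$ on $\K$. Outside $\K$ the geodesics are common.
\end{proof}

Part (b) requires no bound on $\tilde g$ or $\tilde A$, and no non-trapping assumption on $\tilde g$. It supplies the lens data needed for the global recovery of a sound speed in \cite[Section~4]{SUV}. The same connectedness argument applies to local data: $k=1$ on every component of $\K$ that contains one geodesic lying in $U$.

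\section{A sound speed with hidden reflections}\label{ex}

We show that $k>1$ occurs in Theorem~\ref{main}, however small $\delta$ is. This section, unlike the previous ones, uses standard microlocal results.

\begin{theorem}\label{example}
Let $M$ be the closed unit disc and $A=\tilde A=0$. There are smooth radial speeds $c,\tilde c$, equal near $\bo$, for which $g=c^{-2}dx^2$ and $\tilde g=\tilde c^{-2}dx^2$ are non-trapping, have strictly convex boundary, and have the following property. For some $\rho$, some open arcs $\Gamma_-\ni\pi(\rho)$ and $\Gamma_+\ni\pi L(\rho)$, and some $T>\ell(\rho)$, the norm in \eqref{close} tends to $0$ as $\eps\to0$, while $\ell(\rho)=5\tilde\ell(\rho)$.
\end{theorem}

\begin{proof}
\emph{Radial metrics.} Use polar coordinates $(R,\theta)$, and put $N=R/c(R)$. Assume $N'>0$ and $N(1)=1$. This Herglotz condition gives strict convexity and non-trapping. A geodesic with initial covector $\xi\,d\theta$, $0<|\xi|<1$, turns once, at $N=|\xi|$, and satisfies $|\dot\theta|=|\xi|/N^2\le1/|\xi|$. Put $w=1-|\xi|$ and
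\[
S(w)=2\int_{N>|\xi|}\sqrt{N^2-\xi^2}\,\frac{dR}R .
\]
The geodesic sweeps the angle $\Theta=S'(w)$, and its length is $S+|\xi|\Theta$.

Call a smooth positive function $\Theta$ on $(0,1]$ \emph{admissible} if it is a multiple of $\sqrt w$ near $0$, equals $\pi$ near $1$, and satisfies $(\sqrt w\,\Theta)'>0$. Each admissible $\Theta$ comes from a metric as above. Indeed, Abel inversion gives the Herglotz--Wiechert formula
\[
-\log R=\frac1\pi\int_N^1\frac{\Theta(1-\xi)\,d\xi}{\sqrt{\xi^2-N^2}}=\frac1\pi\int_0^{\pi/2}G\big((1-N^2)\sin^2\vartheta\big)\,d\vartheta,
\]
where $G(1-\xi^2)=\Theta(1-\xi)\sqrt{1-\xi^2}/\xi$. The function $G$ is smooth on $[0,1)$, with $G(0)=0$ and $G'>0$. So $R(N)$ is smooth with $R'>0$ on $(0,1]$. Near $N=0$, the middle expression is $\operatorname{arccosh}(1/N)$ plus a smooth function of $N^2$. Thus $c=R/N$ is a smooth positive function of $N^2$, and hence of $R^2$. The formula also shows that $c$ near $\bo$ depends only on $\Theta$ near $w=0$.

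\emph{The two metrics.} Fix a smooth $\beta$ on $[\frac16,\frac14]$ with $\beta(y)=y$ near the endpoints and $\beta(y)=5y$ near $\frac15$. We require it to have exactly two critical points, both in $(\frac15,\frac14)$: a maximum, followed by a minimum whose value lies in $(\frac15,\frac14)$.

For small $\alpha>0$ put $y=w^\alpha$. Let $\tilde\Theta$ be admissible and nondecreasing, with $\tilde\Theta=y$ for $\frac17\le y\le\frac13$. Set $\tilde S=\int_0^w\tilde\Theta$, and
\[
S=\frac{\beta(y)}y\,\tilde S\quad\text{for }\tfrac16\le y\le\tfrac14,\qquad S=\tilde S\quad\text{elsewhere}.
\]
For $y\in[\frac16,\frac14]$ we have $\tilde S=w\big(y/(1+\alpha)+C_\alpha y^{-1/\alpha}\big)$, with $|C_\alpha|\le7^{-1/\alpha}$. So $S=w\beta_\alpha(y)$ there, where $\beta_\alpha\to\beta$ in $C^2$ as $\alpha\to0$. Consequently
\begin{equation}\label{Theta}
\Theta=S'=\beta_\alpha+\alpha y\beta_\alpha'\longrightarrow\beta\quad\text{in }C^1,\text{ as functions of }y .
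\end{equation}
In particular $w\,d\Theta/dw=O(\alpha)$ there, so $\Theta$ is admissible for small $\alpha$. This defines $g$ and $\tilde g$, and they agree near $\bo$.

Let $\rho$ be the covector with $\theta=0$, $\xi>0$ and $y=\frac15$. Near it $S=5\tilde S$, and at it $\Theta=5\tilde\Theta=1$. Hence $L(\rho)=\tilde L^5(\rho)$ lies over $\theta=1$, and $\ell(\rho)=5\tilde\ell(\rho)$.

\emph{The observed rays.} Consider a broken ray of either metric from $\theta=0$ to $\theta=1$, with $j$ legs, with length less than $1$, and with $\frac16<y<\frac14$. Since $|\dot\theta|\le2$, it has $\xi>0$ and total angle exactly $1$. For $\tilde g$ this means $jy=1$, so $j=5$ and the ray starts from $\rho$.

For $g$ it means $j\Theta=1$, and by \eqref{Theta} the length is
\[
jS+\xi=1-j\alpha\,y^{1+1/\alpha}\beta_\alpha'(y).
\]
The equations $j\beta=1$ have finitely many roots in $(\frac16,\frac14)$, all simple. For small $\alpha$, the roots of $j\Theta=1$ correspond to them one to one, and converge to them. At the roots beyond $\frac15$ we have $\beta'<0$, so the length exceeds $1$. At the roots before $\frac15$ the length is $1-o(\alpha5^{-1/\alpha})$, whereas $1-\ell(\rho)\sim\alpha5^{-1/\alpha}$. We can therefore fix $\alpha$, and then $T\in(\ell(\rho),1)$, so that all these $g$-rays except $\gamma_\rho$ are longer than $T$.

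Let $\Gamma_-$ and $\Gamma_+$ be small arcs around $\theta=0$ and $\theta=1$. By compactness, every broken ray of length at most $T$ between their closures is of one of two kinds:
\begin{enumerate}
\item[(i)] $S=\tilde S$ near its value of $w$;
\item[(ii)] $S=5\tilde S$ near its value of $w$, and it is a $g$-ray with one leg or a $\tilde g$-ray with five.
\end{enumerate}
On these rays $|\xi|$ stays away from $1$, because $|\dot\theta|\le1/|\xi|$ and $T<1$. Gliding rays arrive too late for the same reason. Also $|\xi|$ stays away from $0$, where $\Theta=\pi$.

\emph{The DN maps.} Both maps are convolutions in $(t,\theta)$. By propagation of singularities \cite{MS}, the observed parts of their kernels are microlocally smooth away from the rays just listed. Near a ray with $j$ legs, geometric optics applies, see \cite{SY,YZ}. It represents $\Lambda$ as the multiplier that acts on $e^{\i\tau(\xi\theta-t)}$, $\tau\to+\infty$, by
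\begin{equation}\label{mult}
-2\i\tau\sqrt{1-\xi^2}\,\big(\i e^{\i\tau S}\big)^j+O(1).
\end{equation}
Negative $\tau$ gives the complex conjugate. The first factor is the one in \eqref{formula}. To find the factor per leg, note that the radial equation has one simple turning point. Its regular solution is then, to leading order, a sine whose argument at $R=1$ is $\tau S/2+\pi/4$, see \cite[Chapter~11]{O}. The ratio of its outgoing part to its incoming part is $-\i e^{\i\tau S}$, and the Dirichlet reflection changes the sign.

The leading terms in \eqref{mult} agree for the two metrics. This is clear in case (i), and in case (ii) it is the identity $(\i e^{\i\tau\tilde S})^5=\i e^{\i\tau S}$. So the difference of the kernels, cut off to a neighborhood of the observed range, has a bounded Fourier transform. By Rellich's theorem,
\[
\Lambda-\tilde\Lambda:H^1_0((0,T)\times\Gamma_-)\longrightarrow L^2((0,T)\times\Gamma_+)
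\]
is compact. Unit vectors of $H^1_0((0,\eps)\times\Gamma_-)$ tend weakly to $0$ as $\eps\to0$. Hence the norm in \eqref{close} tends to $0$.
\end{proof}

Thus no threshold depending only on $g$, $A$ and $\K$ forces $k=1$ without a further hypothesis. We do not know whether a threshold that is also allowed to shrink with $\eps$ would do so. Since the difference of the DN maps in the example is compact, testing in the high frequency limit, as here and in \cite{SUV}, cannot prove such a statement.

\end{document}
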